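\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb R}
\newcommand{\al}{\alpha}

\begin{document}

\title{A short proof of the Hessian estimate for the sigma-2 equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the interior Hessian estimate for the $\sigma_2$
equation, due to Shankar and Yuan in dimension four and to Li and Wu in general.
The maximum principle is applied once, with a cutoff function written explicitly
in terms of translates of the solution. The argument is the same in every
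dimension and yields an explicit bound.
\end{abstract}

\section{Introduction}

In this article, we give a short, self-contained proof of the interior Hessian
estimate for the $\sigma_2$ equation
\begin{equation}\label{s2}
\sigma_2(D^2u)=\sum_{1\le i<j\le n}\lambda_i\lambda_j=1 .
\end{equation}
Here $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $D^2u$, and $B_r$ will
denote the ball of radius $r$ about the origin.

\begin{thm}\label{thm:main}
Suppose that $n\ge2$ and that $u\in C^\infty(B_1)$ solves \eqref{s2} with
$\Delta u>0$ in $B_1\subset\re^n$. Then
\[
|D^2u(0)|\le C(n)\exp\Big(C(n)\|Du\|_{L^\infty(B_1)}^2\Big).
\]
\end{thm}

The case $n=4$ gives the main theorem of Shankar and Yuan
\cite[Theorem 1.1]{SY3}, with an explicit constant in place of their implicit
one. The proof of Theorem \ref{thm:main} quotes no outside result. Adding the
classical gradient estimate \cite{T}, \cite{CW}, we also recover their theorem
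for $n\ge5$, without its dynamic semi-convexity hypothesis.

\begin{thm}\label{thm:sup}
Under the hypotheses of Theorem \ref{thm:main},
\[
|D^2u(0)|\le C(n)\exp\Big(C(n)\|u\|_{L^\infty(B_1)}^2\Big).
\]
\end{thm}

Estimates of this kind are known to imply that viscosity solutions of \eqref{s2}
are smooth, and that entire solutions of quadratic growth are quadratic
polynomials; see \cite{SY3} and \cite{LW}.

The Hessian estimate goes back to Heinz \cite{H} in two dimensions and to
Warren-Yuan \cite{WY} in three. In general dimensions it was first proved under
convexity type conditions, by Guan-Qiu \cite{GQ}, McGonagle-Song-Yuan
\cite{MSY}, Shankar-Yuan \cite{SY1}, and Mooney \cite{M1}. It fails for
$\sigma_k$ with $k\ge3$, by the examples of Pogorelov \cite{P} and Urbas
\cite{U}. The four dimensional proof in \cite{SY3} is a compactness argument. It
joins an almost Jacobi inequality and a doubling inequality modeled on Qiu's
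\cite{Q} to an Alexandrov type theorem and Savin's small perturbation theorem
\cite{S}.

In 2026, Li and Wu \cite{LW} settled all dimensions. Like Mooney \cite{M1},
\cite{M2}, they look for a cutoff function to insert in the Pogorelov type
estimate of Chou-Wang \cite[Theorem 4.1]{CW}. They solve $\sigma_2(D^2v)=1/4$
with the boundary values of $u$ by the theory of Caffarelli-Nirenberg-Spruck
\cite{CNS}, apply the gradient estimate to $v$, and separate $v$ from $u$ on one
small ball. An exponential barrier spreads the separation along a chain of
balls, and a boundary estimate for $v-u$ completes the construction. Chen, Zhou,
and Zhu \cite{CZZ} then treated H\"older right hand sides, by a blowup analysis
and another auxiliary Dirichlet problem. Hung, Liu, and Trudinger \cite{HLT}
describe a further approach to variable right hand sides in all dimensions,
through two-point and three-point maximum principles. (For \cite{HLT} we rely on
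the authors' summary of their method; our detailed comparison is with \cite{SY3}
and \cite{LW}.)

\smallskip
We keep the Pogorelov strategy of \cite{CW}, \cite{M1}, \cite{LW}, but replace
the whole construction of the cutoff by a formula. Let $\Delta_F$ be the
linearized operator. As Mooney observed \cite[Remark 2.6]{M2}, the Chou-Wang
argument needs only a linear differential inequality for the cutoff $w$; in our
case, $\Delta_Fw$ must be bounded below. The usual choice $1-|x|^2$ fails,
because $\Delta_F|x|^2=2(n-1)\Delta u$. We correct it with
\begin{equation}\label{psi}
\psi(x)=\sum_{k=1}^n\int_\ep^r\frac{u(x+te_k)-u(x)}{t^2}\,dt .
\end{equation}
If $|Du|\le K$ and $\ell=\ln(r/\ep)$, then $|\psi|\le nK\ell$. On the other
hand, the Cauchy-Schwarz inequality along one coordinate line shows that
$\Delta_F\psi\ge N\ell\,\Delta u-2n/\ep$, where $N$ is as large as we please
once $r$ is small and $\ell$ is large. So the bounded function $\psi/\ell$ pays
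for $\Delta_F|x|^2$. This observation, proved in Section \ref{sec:cut}, is the
new ingredient.

\smallskip
We do not quote the Chou-Wang estimate either. The version we need is proved in
Section \ref{sec:proof}, with no division into cases, from the Jacobi inequality
with an error term in Section \ref{sec:Jac}. Thus Theorem \ref{thm:main}
requires no existence theorem, compactness, or iteration, only the
Cauchy-Schwarz inequality and the second derivative test at a single point.

\section{Jacobi inequality with an error term}
\label{sec:Jac}

Throughout, $u$ is as in Theorem \ref{thm:main}, $S=\Delta u$, and $b=\ln S$.
Subscripts on $u,S,b,v$ denote partial derivatives, and $|\cdot|$ is the
Euclidean norm of a vector, matrix, or tensor. Equation \eqref{s2} reads
\begin{equation}\label{eq}
S^2=2+|D^2u|^2 .
\end{equation}
We set
\[
(F_{ij})=S\,I-D^2u,\qquad \Delta_Fv=\sum_{i,j}F_{ij}v_{ij},\qquad
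|\nabla_Fv|^2=\sum_{i,j}F_{ij}v_iv_j .
\]
By \eqref{eq}, $|\lambda_i|<S$, and the eigenvalues of $(F_{ij})$ satisfy
\[
f_i=S-\lambda_i=\frac{S^2-\lambda_i^2}{S+\lambda_i}\ge\frac1S>0 .
\]
From the definition, \eqref{eq}, and the derivative of \eqref{eq}, respectively,
\begin{equation}\label{basic}
\Delta_F|x|^2=2(n-1)S,\qquad \Delta_Fu=2,\qquad \Delta_Fu_k=0 .
\end{equation}
The last identity gives
\begin{equation}\label{E}
E:=\Delta_F\frac{|Du|^2}{2}=\sum_if_i\lambda_i^2
\ge\frac1S\sum_i\lambda_i^2\ge\frac Sn .
\end{equation}

\begin{prop}\label{prop:Jac}
In every dimension $n\ge2$,
\begin{equation}\label{Jac}
\Delta_Fb\ge\frac12|\nabla_Fb|^2-5\,\frac{|Db|^2}{S^2}\,E .
\end{equation}
\end{prop}

\begin{proof}
Both sides are invariant under rotations, so let $D^2u$ be diagonal at the point
in question. Put $\mu_i=\lambda_i/S$, so that $\sum_i\mu_i^2<1$. The Laplacian
of \eqref{eq} is $S\Delta S+|DS|^2=|D^3u|^2+\sum_{i,j}u_{ij}S_{ij}$. Dropping
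the third derivatives with three distinct indices, we get
\[
\Delta_FS=|D^3u|^2-|DS|^2\ge\sum_i(Q_i-S_i^2),\qquad
Q_i:=u_{iii}^2+3\sum_{j\ne i}u_{jji}^2 .
\]
The first derivative of \eqref{eq} is $S_i=\sum_j\mu_ju_{jji}$, so by
Cauchy-Schwarz,
\[
S_i^2\le\Big(\mu_i^2+\frac13\sum_{j\ne i}\mu_j^2\Big)Q_i
\le\frac{1+2\mu_i^2}{3}\,Q_i .
\]
Since $(1-\mu_i)S_i^2/S=f_ib_i^2$, it follows that
\[
\frac{\Delta_FS}{S}\ge\sum_i\frac{2(1-\mu_i^2)}{1+2\mu_i^2}\,\frac{S_i^2}{S}
=\sum_i\frac{2(1+\mu_i)}{1+2\mu_i^2}\,f_ib_i^2
\ge\sum_i\Big(\frac32-5\mu_i^2\Big)f_ib_i^2 .
\]
The last step uses
$2(1+\mu)-(\frac32-5\mu^2)(1+2\mu^2)=\frac12(1+2\mu)^2+10\mu^4\ge0$. Now
\eqref{Jac} follows from $\Delta_Fb=\Delta_FS/S-|\nabla_Fb|^2$ and
$\sum_i\mu_i^2f_ib_i^2\le|Db|^2E/S^2$.
\end{proof}

\begin{rem}
The formula for $\Delta_FS$ and the grouping into the $Q_i$ are as in \cite{SY2}
and \cite[Section 2]{SY3}, where the resulting quadratic forms are analyzed more
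finely. The idea that $E$ can make up for a failing Jacobi inequality is present
in \cite{CW} and \cite[Section 3]{SY3}.
\end{rem}

\section{The cutoff function}
\label{sec:cut}

We next build a cutoff adapted to $\Delta_F$. The coordinates stay fixed in this
section, and $D^2u$ is not assumed diagonal.

\begin{prop}\label{prop:cut}
Suppose $|Du|\le K$ in $B_1$, where $K\ge1$, and let
$M=64n^3K\exp(256n^3K^2)$. There is a smooth function $w$ on
$\overline{B}_{1/2}$ with $w(0)\ge1$ and $w<0$ on $\pd B_{1/2}$, such that
\begin{equation}\label{cut}
w\le3,\qquad |Dw|\le M,\qquad \Delta_Fw\ge-M\qquad\text{in }B_{1/2}.
\end{equation}
\end{prop}

To estimate $\Delta_F\psi$, we must apply the coefficients at one point to the
Hessian at another. The following lemma does this.

\begin{lem}\label{lem:two}
Fix $x\in B_1$, and define
\[
q(y)=\frac1{S(x)}\sum_{i,j}F_{ij}(x)\,u_{ij}(y),\qquad y\in B_1 .
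\]
Then $q>0$, and there is an index $m$, depending on $x$ but not on $y$, such
that
\begin{equation}\label{two}
\frac1q\le S\le 2n\,(u_{mm}+nq)\qquad\text{in }B_1 .
\end{equation}
\end{lem}

\begin{proof}
The constant matrix $A=D^2u(x)/S(x)$ has trace $1$ and norm $|A|<1$. Choose $m$
with $A_{mm}\ge1/n$. At any point $y$ we have $q=S-\sum_{i,j}A_{ij}u_{ij}$, so
by \eqref{eq},
\[
|D^2u-SA|^2=(S^2-2)-2S(S-q)+S^2|A|^2\le2Sq-2 .
\]
Hence $Sq\ge1$, which gives $q>0$ and the first inequality. Looking only at the
$(m,m)$ entry on the left, we also find
\[
\frac Sn-u_{mm}\le SA_{mm}-u_{mm}\le\sqrt{2Sq}\le\frac S{2n}+nq ,
\]
which is the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
Step 1. Definition of the cutoff. Put
\[
N=32n^2K,\qquad r=\frac1{2nN},\qquad \ell=8nKN,\qquad
\ep=re^{-\ell}=\frac1M .
\]
Since $r<1/2$, formula \eqref{psi} defines a smooth function $\psi$ on
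$\overline B_{1/2}$, and $|Du|\le K$ gives $|\psi|\le nK\ell$ and
$|D\psi|\le2nKM$. Let
\[
w=2+\frac{\psi}{nK\ell}-16|x|^2 .
\]
Then $w(0)\ge1$, $w\le3$, and $w\le-1$ on $\pd B_{1/2}$. Also
$|Dw|\le2M/\ell+16\le M$, because $\ell\ge4$ and $M\ge32$.

\medskip
Step 2. Integration along a line. Fix $x\in B_{1/2}$, take $q$ and $m$ from
Lemma \ref{lem:two}, and set
\[
J=\int_\ep^r\frac{q(x+te_m)}{t^2}\,dt .
\]
We claim that $J\ge N\ell$. Note that
\[
\int_\ep^ru_{mm}(x+te_m)\,dt=u_m(x+re_m)-u_m(x+\ep e_m)\le2K,\qquad
\int_\ep^rq(x+te_m)\,dt\le r^2J .
\]
Therefore Cauchy-Schwarz and \eqref{two} give
\[
\ell^2=\Big(\int_\ep^r\frac{dt}t\Big)^2
\le J\int_\ep^r\frac{dt}{q(x+te_m)}\le4nKJ+2n^2r^2J^2
=\frac{\ell}{2}\cdot\frac JN+\frac12\Big(\frac JN\Big)^2 .
\]
This is impossible if $J/N<\ell$, and the claim follows.

\medskip
Step 3. The differential inequality. We differentiate \eqref{psi} under the
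integral sign and use $\Delta_Fu=2$. Since $q>0$, the terms containing $q$ with
$k\ne m$ can be dropped:
\[
\Delta_F\psi(x)=\sum_{k=1}^n\int_\ep^r\frac{S(x)\,q(x+te_k)-2}{t^2}\,dt
\ge S(x)J-\frac{2n}\ep\ge N\ell\,S(x)-2nM .
\]
By \eqref{basic} and $N=32n^2K$, we conclude that
\[
\Delta_Fw\ge32nS-\frac{2M}{K\ell}-32(n-1)S\ge-M. \qedhere
\]
\end{proof}

\begin{rem}
It is classical that averages of translates of a solution to a concave equation
are subsolutions, and $Sq\ge1$ is a form of G\aa rding's inequality for
$\sigma_2$. Averages of $u$ along segments, averages of $1/\Delta u$, and
related identities for matrices of trace one appear in the blowup analysis of
\cite[Section 2]{CZZ}. There they serve to show that $\Delta u$ is large on a
set of definite measure.
\end{rem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sup}}
\label{sec:proof}

Step 1. The test function. We may assume that
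$K=\max(1,\|Du\|_{L^\infty(B_1)})$ is finite. Take $w$ and $M$ from Proposition
\ref{prop:cut}. On the set $\{x\in B_{1/2}:w(x)>0\}$, consider the test function
of Pogorelov and Chou-Wang type
\[
P=b+4\ln w+\al\,\frac{|Du|^2}2,\qquad \al=\frac1{41K^2}.
\]
This set contains the origin and has compact closure in $B_{1/2}$, and
$P\to-\infty$ at its boundary. So $P$ has an interior maximum point $x^*$. We
claim that
\begin{equation}\label{claim}
\frac{\al S}{2n}\le\frac{4M}{w}\qquad\text{at }x^* .
\end{equation}

\medskip
Step 2. The maximum principle. Suppose \eqref{claim} is false. All quantities in
this step are evaluated at $x^*$, where $DP=0$ says
\begin{equation}\label{crit}
Db+4\,\frac{Dw}w+\al\,D^2u\,Du=0 .
\end{equation}
We use \eqref{crit} twice. Solving for $Db$, and recalling $|D^2u|<S$ and
$K\ge1$, we get
\[
|Db|\le\frac{4M}w+\al KS\le2\al KS .
\]
So Proposition \ref{prop:Jac} becomes
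\begin{equation}\label{one}
\Delta_Fb\ge\frac12|\nabla_Fb|^2-20\al^2K^2E .
\end{equation}
Solving instead for $Dw$, in coordinates that diagonalize $D^2u(x^*)$, we get
\begin{equation}\label{other}
4\,\frac{|\nabla_Fw|^2}{w^2}=\frac14\sum_if_i(b_i+\al\lambda_iu_i)^2
\le\frac12|\nabla_Fb|^2+\frac12\al^2K^2E .
\end{equation}
Since $D^2P\le0$ and $(F_{ij})>0$, inequalities \eqref{one}, \eqref{other},
\eqref{cut}, and \eqref{E} yield
\begin{align*}
0\ge\Delta_FP
&=\Delta_Fb-4\,\frac{|\nabla_Fw|^2}{w^2}+4\,\frac{\Delta_Fw}w+\al E\\
&\ge\Big(\al-\frac{41}2\al^2K^2\Big)E-\frac{4M}w
=\frac\al2E-\frac{4M}w\ge\frac{\al S}{2n}-\frac{4M}w>0 .
\end{align*}
This contradiction proves \eqref{claim}.

\medskip
Step 3. Conclusion. By \eqref{claim}, $wS\le8nM/\al=328nK^2M$ at $x^*$. Using
$w(0)\ge1$, $w\le3$, and $\al|Du|^2/2\le1/82$, we obtain
\begin{align*}
|D^2u(0)|\le S(0)\le e^{P(0)}\le e^{P(x^*)}
&\le27e^{1/82}\cdot328nK^2M\\
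&\le10^6n^4K^3\exp(256n^3K^2).
\end{align*}
As $K^3\le e^{2K^2}$ and $K^2\le1+\|Du\|_{L^\infty(B_1)}^2$, Theorem
\ref{thm:main} is proved.

\medskip
For Theorem \ref{thm:sup}, we quote the interior gradient estimate
\cite[Theorem 3.1]{T}, \cite[Theorem 3.2]{CW}: every smooth solution of
\eqref{s2} in $B_1$ with $\Delta u>0$ satisfies
\[
\|Du\|_{L^\infty(B_{1/2})}\le C(n)\|u\|_{L^\infty(B_1)} .
\]
The function $4u(x/2)$ solves \eqref{s2} in $B_1$, has the same Hessian as $u$
at the origin, and has gradient at most $2C(n)\|u\|_{L^\infty(B_1)}$. Applying
Theorem \ref{thm:main} to it finishes the proof. \qed

\end{document}
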